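\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\starW}{{^*W}}
\newcommand{\EBR}{{\mathcal Q}}
\newcommand{\EN}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\aM}{\bar M}
\newcommand{\ame}{\bar g}
\newcommand{\anabla}{\bar\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\title[A lapse--weighted Bel--Robinson energy]{A lapse--weighted
Bel--Robinson energy for constant mean curvature foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Andersson's theorem that the Bel--Robinson energy of
the leaves of a vacuum constant mean curvature foliation cannot blow up while
the second fundamental form and the spacetime Bel--Robinson energy stay bounded.
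The energy is weighted by the cube of the lapse, and Gronwall's inequality then
takes the place of the blowup analysis.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth maximal globally hyperbolic vacuum spacetime $(\aM,\ame)$ of
dimension $3+1$ whose Cauchy surfaces are compact. A constant mean curvature
(CMC) foliation over an interval $I$ is a smooth foliation
$\FF_I=\{M_t,\ t\in I\}$ of a region of $\aM$ by spacelike Cauchy surfaces,
where $M_t$ has mean curvature $H=t$. The CMC conjecture predicts that such a
foliation extends until $H$ has run through all values permitted by the topology.
This leads one to ask which quantities must degenerate if it stops earlier.

Write $K$ for the second fundamental form, $N$ for the lapse, and $E,B$ for the
electric and magnetic parts of the Weyl tensor. Anderson \cite{anderson:longtime}
showed that the foliation continues as long as the spacetime curvature is
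bounded. Klainerman and Rodnianski \cite{KR} required only pointwise bounds on
$K$ and $\nabla\log N$, and Wang \cite{wang} weakened these to bounds in
$L^1_tL^\infty_x$. The last two results start from an estimate for the
Bel--Robinson energy
$$
\EBR(t)=\int_{M_t}(|E|^2+|B|^2)\,\mu_g ,
$$
and this estimate uses the hypothesis on $\nabla N$; see \cite{BGL} for a
refinement. The following theorem of Andersson \cite{andersson} makes no
assumption on $\nabla N$. It uses instead the spacetime energy, given for an
interval $J\subset I$ by
$$
\EBR(\FF_J)=\int_J dt\int_{M_t}N(|E|^2+|B|^2)\,\mu_g .
$$

\begin{thm}[Andersson]\label{thm:main}
Let $\FF_I$ be a CMC foliation in $(\aM,\ame)$, where $I=(t_-,t_+)$ and
$-\infty<t_-<t_+<0$, and fix $t_0\in I$. If
$\limsup_{t\nearrow t_+}\EBR(t)=\infty$, then
\begin{enumerate}
\item\label{point:Q}
$\limsup_{t\nearrow t_+}\EBR(\FF_{[t_0,t)})=\infty$, or
\item\label{point:K}
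$\limsup_{t\nearrow t_+}\|K(t)\|_{L^\infty}/|H(t)|=\infty$.
\end{enumerate}
The same is true for $t\searrow t_-$, with $(t,t_0]$ in place of $[t_0,t)$.
\end{thm}

\begin{remark}
The proof below gives somewhat more. By the estimate \eqref{eq:final}, alternative
(\ref{point:Q}) can be strengthened to
$\int_{t_0}^{t_+}\|E(t)\|_{L^2}\,dt=\infty$.
\end{remark}

The proof in \cite{andersson} bounds $\nabla N$ in terms of the harmonic radius.
To keep this radius away from zero, it rescales, extracts a weak limit by a
compactness theorem for Riemannian metrics, and applies the rigidity theorem for
complete static vacuum solutions \cite{anderson:static}. We need none of these
steps.

The idea is to contract the Bel--Robinson tensor with $\partial_t=NT$ rather than
with the unit normal $T$. On a static spacetime it is $\partial_t$ which is
Killing, and accordingly $\nabla N$ is absent from the resulting energy identity.
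Its place is taken by $\dot N=\partial_tN$, which is easier to estimate. Indeed,
$\dot N$ solves a scalar elliptic equation with a right hand side of size
$1+\|E\|_{L^2}$ in $L^2$. To bound the solution of such an equation pointwise, one
needs to control the metric only in $C^0$, and the bound on $K$ provides this.
The time derivative of the lapse is also estimated in \cite{wang}, but there this
is done after $\EBR$ has been bounded. Here the order is reversed.

\section{Preliminaries}

We keep the conventions of \cite{andersson}. Greek indices are spacetime indices,
latin ones are spatial, and an index $T$ stands for contraction with $T$. The
operators $\nabla,\Delta$, the Ricci tensor $\Ric$, the inner product $\cdot$ and
all norms refer to the metric $g=g(t)$ induced on $M_t$.

Identify the leaves along their normal trajectories, so that
$$
\ame=-N^2dt^2+g_{ab}\,dx^adx^b,\qquad \partial_t=NT .
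$$
Put $(K^2)_{ab}=K_{ac}K^c{}_b$. With $\tr K=H=t$, the Gauss equation, the momentum
constraint and the vacuum evolution equations read
\begin{gather}
E=\Ric+HK-K^2,\qquad \nabla^aK_{ab}=0,\label{eq:gauss}\\
\partial_tg=-2NK,\qquad \partial_tK=-\nabla^2N+N(E-K^2).\label{eq:evol}
\end{gather}
Since $\tr E=0$, differentiating $\tr K=t$ yields the lapse equation
\begin{equation}\label{eq:lapse}
LN=1,\qquad\text{where } L=-\Delta+|K|^2 .
\end{equation}

\subsection{The weighted energy}
The Bel--Robinson tensor is built from the Weyl tensor $W$ and its dual by
$$
Q_{\alpha\beta\gamma\delta}
=W_{\alpha\mu\gamma\nu}W_\beta{}^\mu{}_\delta{}^\nu
+\starW_{\alpha\mu\gamma\nu}\starW_\beta{}^\mu{}_\delta{}^\nu .
$$
We use the following classical facts, see \cite[Chapter 7]{CK} or
\cite[\S 2]{BGL}. The tensor $Q$ is totally symmetric, it is divergence free in
vacuum, and
\begin{equation}\label{eq:alg}
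Q_{TTTT}=|E|^2+|B|^2,\qquad |K^{ab}Q_{abTT}|\le c\,|K|\,Q_{TTTT}
\end{equation}
for a numerical constant $c$. The inequality holds because the orthonormal
components of $Q$ are fixed quadratic forms in $(E,B)$.

Define
$$
\EN(t)=\int_{M_t}N^3Q_{TTTT}\,\mu_g .
$$
Let $Z=\partial_t$ and
$P^\alpha=Q^\alpha{}_{\beta\gamma\delta}Z^\beta Z^\gamma Z^\delta$. We have
$\Lie_Z\ame=-2N\dot N\,dt^2-2NK$ and $T_\alpha dx^\alpha=-N\,dt$. Therefore
$NP^0=-N^3Q_{TTTT}$, where $P^0=dt(P)$, and
$$
\anabla_\alpha P^\alpha
=\tfrac32N^2Q^{\alpha\beta}{}_{TT}(\Lie_Z\ame)_{\alpha\beta}
=-3N\dot N\,Q_{TTTT}-3N^3K^{ab}Q_{abTT}.
$$
The spacetime volume element is $N\,dt\,\mu_g$ and $M_t$ is closed, so
$\int_{M_t}N\anabla_\alpha P^\alpha\mu_g=\partial_t\int_{M_t}NP^0\mu_g$. This gives
the energy identity
\begin{equation}\label{eq:energy}
\partial_t\EN
=3\int_{M_t}\bigl(N^2\dot N\,Q_{TTTT}+N^4K^{ab}Q_{abTT}\bigr)\mu_g .
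\end{equation}

\section{Proof of Theorem \ref{thm:main}}

To treat both time directions at once, let $J$ be either $[t_0,t_+)$ or
$(t_-,t_0]$, and suppose that both alternatives fail at the open end of $J$. Then
$\EBR(\FF_J)<\infty$, and by continuity there is a constant $\Lambda$ with
$|K|\le\Lambda$ on every $M_t$, $t\in J$. We must show that $\EBR(t)$ is bounded
on $J$. From now on $t\in J$, and unmarked integrals are over $(M_t,\mu_g)$. The
letter $C$ denotes positive constants which depend only on $\Lambda$, $t_\pm$ and
$g(t_0)$.

Since $t_+^2/3\le H^2/3\le|K|^2\le\Lambda^2$, evaluating \eqref{eq:lapse} at a
minimum and at a maximum of $N$ gives
\begin{equation}\label{eq:N}
\Lambda^{-2}\le N\le 3/t_+^2,\qquad\text{and hence}\qquad |\Delta N|\le C .
\end{equation}
By \eqref{eq:evol} we then have $-Cg\le\partial_tg\le Cg$. As $J$ is bounded, it
follows that $C^{-1}g(t_0)\le g(t)\le Cg(t_0)$. Thus $\Vol(M_t)\le C$, and the
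Sobolev inequality $H^1\subset L^6$ for $g(t_0)$ carries over to $g(t)$ with a
uniform constant. Using the lower bound on $|K|^2$, we write it as
\begin{equation}\label{eq:sobolev}
\|w\|_{L^6}^2\le C\int\bigl(|\nabla w|^2+|K|^2w^2\bigr),\qquad w\in H^1(M_t).
\end{equation}

\subsection{Two estimates on a leaf}
The first estimate is
\begin{equation}\label{eq:hess}
\|\nabla^2N\|_{L^2}+\|\nabla N\|_{L^4}^2\le C(1+\|E\|_{L^2}).
\end{equation}
To prove it, integrate by parts and use the bound on $N$ to get
$$
\int|\nabla N|^4
=-\int N\bigl(|\nabla N|^2\Delta N+2\nabla^2N(\nabla N,\nabla N)\bigr)
\le C\|\nabla N\|_{L^4}^2\|\nabla^2N\|_{L^2}.
$$
Hence $\|\nabla N\|_{L^4}^2\le C\|\nabla^2N\|_{L^2}$. The integrated Bochner
formula and \eqref{eq:N} now give
$$
\|\nabla^2N\|_{L^2}^2=\int(\Delta N)^2-\int\Ric(\nabla N,\nabla N)
\le C+C\|\Ric\|_{L^2}\|\nabla^2N\|_{L^2}.
$$
Since $\|\Ric\|_{L^2}\le\|E\|_{L^2}+C$ by \eqref{eq:gauss}, this proves
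\eqref{eq:hess}.

The second estimate is
\begin{equation}\label{eq:sup}
\|u\|_{L^\infty}\le C\|Lu\|_{L^2},\qquad u\in C^\infty(M_t).
\end{equation}
It is classical \cite{stampacchia}, and we include the proof to show that the
constant is uniform in $t$. By linearity it is enough to show that
$\|Lu\|_{L^2}\le1$ implies $\max u\le C$, and we may suppose that $\max u>0$. For
$0\le k<\max u$ put
$$
w=\max(u-k,0),\qquad a(k)=\Vol\{u>k\},\qquad y(k)=\int w>0 .
$$
On the set $\{u>k\}$ we have $\nabla w=\nabla u$ and $w\le u$. So
\eqref{eq:sobolev} and H\"older's inequality give
$$
\|w\|_{L^6}^2\le C\int w\,Lu\le C\|w\|_{L^2}\le Ca^{1/3}\|w\|_{L^6},
$$
and therefore $y\le a^{5/6}\|w\|_{L^6}\le Ca^{7/6}$. The function
$y(k)=\int_k^{\max u}a(s)\,ds$ is Lipschitz, with $y'=-a$ almost everywhere. Hence
$(y^{1/7})'\le-1/C$ almost everywhere on $[0,\max u)$. Integrating, we find
$$
\max u\le Cy(0)^{1/7}\le C\Vol(M_t)^{1/6}\le C,
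$$
which proves \eqref{eq:sup}.

\subsection{The time derivative of the lapse}
By \eqref{eq:evol} we have $\partial_tg^{ab}=2NK^{ab}$ and
$\partial_t\mu_g=-NH\mu_g$. Writing $\Delta$ in divergence form, and using the
equation for $\partial_tK$, we obtain
\begin{align*}
\partial_t(\Delta N)&=\Delta\dot N+2\nabla_a(NK^{ab}\nabla_bN)-H|\nabla N|^2,\\
\partial_t|K|^2&=-2K\cdot\nabla^2N+2NK\cdot(E+K^2).
\end{align*}
Since $\nabla^aK_{ab}=0$, the time derivative of \eqref{eq:lapse} is therefore
$$
L\dot N=4NK\cdot\nabla^2N+2K(\nabla N,\nabla N)-H|\nabla N|^2
-2N^2K\cdot(E+K^2).
$$
In particular, $|L\dot N|\le C(|\nabla^2N|+|\nabla N|^2+|E|+1)$. Applying
\eqref{eq:sup} and then \eqref{eq:hess} yields
\begin{equation}\label{eq:dotN}
\|\dot N\|_{L^\infty}\le C(1+\|E\|_{L^2}).
\end{equation}

Now insert \eqref{eq:dotN} into the energy identity \eqref{eq:energy}. In view of
\eqref{eq:alg} and \eqref{eq:N},
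$$
|\partial_t\EN|\le C(1+\|E\|_{L^2})\,\EN,\qquad C^{-1}\EBR\le\EN\le C\EBR .
$$
Gronwall's inequality, applied forward or backward from $t_0$, gives
\begin{equation}\label{eq:final}
\EBR(t)\le C\,\EBR(t_0)\exp\Bigl(C\int_J\|E(s)\|_{L^2}\,ds\Bigr),\qquad t\in J .
\end{equation}
Finally, by the Cauchy--Schwarz inequality and the lower bound on $N$,
$$
\Bigl(\int_J\|E(s)\|_{L^2}\,ds\Bigr)^2\le|J|\int_J\EBR(s)\,ds
\le|J|\,\Lambda^2\,\EBR(\FF_J)<\infty .
$$
Thus $\EBR(t)$ is bounded on $J$, and Theorem \ref{thm:main} follows. \qed

\bigskip

\noindent{\bf Acknowledgements:}
The theorem is due to Andersson \cite{andersson}, and the tools combined here are
standard. Contracting $Q$ with approximately Killing fields is the method of
\cite{CK}. The lapse bounds, the comparison of metrics, the uniform Sobolev
inequality and the $L^4$ interpolation inequality all appear in \cite[\S 2]{KR}.
The proof of \eqref{eq:sup} is the truncation argument of De Giorgi and
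Stampacchia, finished by a differential inequality as in \cite[Chapter 2]{LU}.

\end{document}
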